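\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{algo}[thm]{Algorithm}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\h{\sqrt{h}}
\def\e{\varepsilon}
\def\one{\mathbf{1}}
\def\II{\mathrm{II}}
\def\Th{\mathcal{T}}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}}

\begin{document}
\title{Volume-preserving thresholding: optimal convergence for all times and failure of energy convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Laux and Swartz proved that the thresholding scheme of Ruuth and Wetton converges to volume-preserving mean-curvature flow, along a subsequence and on finite time intervals, provided the energies converge. Without this assumption, we show that classical solutions and their energies are approximated with the optimal error $O(h)$. The estimate is uniform on $[0,\infty)$ if the solution tends smoothly to a ball. Uniform convergence is possible only for flows that tend to a ball, because every orbit of the scheme does so. We then prove that the convergence assumption is false in general, in every dimension $d\ge2$. In the plane it fails along every sequence of time steps for a fixed set bounded by finitely many circles, and the perimeter of the limit jumps upwards. For $d\ge3$ we also show that one initial set can produce uncountably many limits.

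\medskip\noindent\emph{Mathematics Subject Classification:} Primary 65M12; Secondary 53E10.

\noindent\emph{Keywords:} Mean curvature flow; Thresholding; Volume constraint; Error estimate; Hidden boundary
\end{abstract}

\section*{Introduction}
A region which lowers its surface area as fast as possible at fixed volume moves with the outer normal velocity
\begin{equation}\label{flow}
V=-H+\Lambda,\qquad \Lambda=\langle H\rangle .
\end{equation}
Here $H$ is the mean curvature, positive for balls, and $\langle\cdot\rangle$ is the mean over the boundary. This is a basic model for coarsening. Components collide and disappear under the flow, so that algorithms which handle topological changes are of particular interest. Merriman, Bence and Osher \cite{MBO} generate motion by mean curvature by diffusing a characteristic function for a time $h$ and thresholding at $\frac12$. Ruuth and Wetton \cite{RW} obtain a scheme for \eqref{flow} by choosing the threshold which conserves the volume.

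Building on \cite{EO,LO}, Laux and Swartz \cite[Theorem 1.11]{LS} proved the following. For a bounded initial set of finite perimeter and $T<\infty$, a subsequence of the approximations $\chi^h$ converges in $L^1((0,T)\times\R^d)$. The limit $\chi$ is a distributional solution of \eqref{flow} if
\begin{equation}\label{conv}
\int_0^TE_h(\chi^h)\,dt\to\int_0^TE(\chi)\,dt,
\end{equation}
where
\[
E_h(\chi)=\frac1\h\int(1-\chi)\,G_h*\chi\,dx,\qquad E(\chi)=\frac1{\sqrt\pi}\int|\nabla\chi|,
\]
and $G_h$ is the heat kernel at time $h$. Assumptions of this kind go back to Luckhaus and Sturzenhecker \cite{LSt}. Without the volume constraint, Fuchs and Laux \cite{FL} verified \eqref{conv} for mean convex data. Unconditional results in terms of varifolds were obtained by Takasao \cite{Ta} for a phase-field approximation of \eqref{flow}, and by De Gennaro and Stuvard \cite{DS} for unconstrained flat flows. They allow for hidden boundaries and do not decide whether these occur.

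\medskip
Our first result, Theorem \ref{thm1}, concerns classical solutions. It needs neither \eqref{conv} nor a subsequence, it gives the optimal rate, and it covers $T=\infty$. The closest earlier result is the first-order estimate of Ishii \cite{Is} for the unconstrained scheme on finite intervals; see also \cite{SY}. For other approximations of classical solutions of \eqref{flow}, again on finite intervals, see \cite{CHL,JN,KrL}. As in \cite{CHL} we construct approximate solutions of high order, and as in \cite{Is} we compare them with the scheme. This works up to times of order $|\log h|$. Later times are controlled by Alexandrov reflection, which was used for \eqref{flow} by Kim and Kwon \cite{KK} and for flat flows by Kwon and Liu \cite{KL}. Reflection also shows that every orbit of the scheme tends to a single ball, whereas the implicit scheme may tend to several \cite{MPS}.

\medskip
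The statement one would like beyond Theorem \ref{thm1} is that \eqref{conv} holds for all data and through all singularities. We disprove it for $d=2$ in Theorem \ref{thm2} and for $d\ge3$ in Theorem \ref{thm3}. The latter theorem also shows that the passage to a subsequence in \cite{LS} cannot be avoided. Multiple interfaces made of concentric spheres were studied for phase-field equations by Bronsard and Stoth \cite{BS96,BS97}, with data depending on the small parameter. Our data are independent of $h$, and the planar one is real analytic. The difficulty is that two interfaces annihilate once their distance drops below a small multiple of $\sqrt{h|\log h|}$. We keep them apart by means of a discretization error which the scheme itself has committed at an earlier time.

We do not settle whether the distributional identities in \cite[Definition 1.5]{LS} can fail. They contain no energy inequality, and they do not detect the increase of the perimeter in Theorem \ref{thm2}. We also do not know whether the datum in Theorem \ref{thm3}, which is singular at one point, can be replaced by a smooth one.

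\section{Convergence to classical solutions}\label{sec1}
After recalling the scheme, we state Theorem \ref{thm1} and deduce it from the consistency, stability and reflection estimates of the subsequent subsections.

\subsection{Algorithm and notation}
\begin{algo}\label{algo}
Let $\Omega^0\subset\R^d$, $d\ge2$, be bounded and measurable with positive volume. For $n\ge1$ perform:
\begin{enumerate}
\item Convolution: $\phi:=G_h*\one_{\Omega^{n-1}}$.
\item Thresholding: $\Omega^n:=\{\phi>\lambda_n\}$, with $\lambda_n$ such that $|\Omega^n|=|\Omega^0|$.
\end{enumerate}
\end{algo}
The function $\phi$ is positive, real analytic and vanishes at infinity. Its level sets are therefore null, $\lambda_n$ exists and is unique, and $\one_{\Omega^n}\in L^1$ depends continuously on $h$ and on $\one_{\Omega^0}\in L^1$. By scaling, the normalization $|\Omega^0|=1$ of \cite{LS} is immaterial.

\begin{notn}
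We put $\chi^n=\one_{\Omega^n}$, and $\Omega^h(t)=\Omega^n$, $\chi^h(t)=\chi^n$ for $t\in[nh,(n+1)h)$. The signed distance to $\partial A$, positive in $A$, is $r_A$. Let
\[
\Phi(z):=\frac1{\sqrt{4\pi}}\int_{-\infty}^ze^{-y^2/4}dy,\qquad \e:=\sqrt{h|\log h|},
\]
and $\Th_sA:=\{G_h*\one_A>\Phi(-s/\h)\}$. This set increases with $A$ and $s$, and $\Th_s$ advances a half space by $s$. We define the \emph{shift} $s_n$ by $\lambda_n=\Phi(-s_n/\h)$, so that $\Omega^n=\Th_{s_n}\Omega^{n-1}$.
\end{notn}
Since $\Phi'\ge ch$ on $[-2\e/\h,2\e/\h]$, we have
\begin{equation}\label{Phi}
\Big|\Phi\Big(\frac{s+\eta}\h\Big)-\Phi\Big(\frac s\h\Big)\Big|\ge c\h\,|\eta|\qquad\text{for }|s|,|\eta|\le\e .
\end{equation}
From \cite{EO} and \cite[Lemma 1.7]{LS} we use that $E_h\le E$, that $\liminf E_h(\chi_h)\ge E(\chi)$ whenever characteristic functions $\chi_h$ converge to $\chi$ in $L^1$, and that
\begin{equation}\label{ED}
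E_h(\chi^n)+h^{-1/2}\|G_{h/2}*(\chi^n-\chi^{n-1})\|_{L^2}^2\le E_h(\chi^{n-1}).
\end{equation}

\subsection{Main result}
\begin{thm}\label{thm1}
Let $\Omega(t)\subset\R^d$ be bounded open sets whose boundaries $\Sigma_t$ form a smooth embedded solution of \eqref{flow}. Assume either that $t$ ranges over $[0,T]$ with $T<\infty$, or that $T=\infty$ and $\Sigma_t$ converges smoothly to a sphere as $t\to\infty$. Run Algorithm \ref{algo} from $\Omega(0)$. There is a constant $C$ such that, for all small $h$ and all $t$,
\begin{equation}\label{rate}
\Omega^h(t)\triangle\Omega(t)\subset\{\dist(\cdot,\Sigma_t)\le Ch\},\qquad
|E_h(\chi^h(t))-E(\one_{\Omega(t)})|\le Ch .
\end{equation}
If $T<\infty$, then also $|s_n/h-\Lambda(nh)|\le Ch$.
\end{thm}
The case $T=\infty$ applies to all smooth uniformly convex data \cite{Ga,Hu} and to all smooth data which are $C^2$-close to a ball \cite{ES}. The order is optimal even at the times $nh$, see Remark \ref{sharp}. The next statement explains the hypothesis for $T=\infty$.

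\begin{prop}\label{ball}
For every $\Omega^0$ and $h>0$, the sets $\Omega^n$ converge in $L^1$ to a ball as $n\to\infty$. Consequently, if $\sup_{t\ge0}\|\chi^h(t)-\chi(t)\|_{L^1}\to0$ along a sequence $h\to0$, then $\chi(t)$ tends to a ball as $t\to\infty$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm1}]
\step{Step 1: Times up to order $|\log h|$.}
For $T<\infty$, the inclusion in \eqref{rate} and the bound for $s_n$ follow from Lemma \ref{approx} and Proposition \ref{stab} with $k=3$.

Let $T=\infty$ and call the limit ball $B_R$. By \cite{ES}, a solution which comes sufficiently close to a sphere in $C^2$ converges exponentially fast in every $C^m$. Let $\gamma$ be the rate in $C^2$, and let $n_0$ be the first step with $n_0h\ge|\log h|/\gamma$. Apply Proposition \ref{stab} with $k\ge C_0/\gamma+3$. For $n\le n_0+1$, the set $\Omega^n$ then agrees with $A(nh)$ up to a layer of width $Ch^2$. Since the first corrector $w_1$ is bounded, the inclusion follows for these $n$.

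\step{Step 2: Later times.}
The set $A=A(n_0h)$ is $O(h)$-close to $B_R$ in $C^2$. For a skew matrix $Q$ of norm one, $Qx\cdot\nabla$ commutes with $G_h*$. Hence
\[
|Qx\cdot\nabla G_h*\one_A(x)|\le\int_{\partial A}G_h(x-y)\,|Qy\cdot\nu(y)|\le C\h .
\]
Changing a set within distance $\eta$ of a smooth hypersurface changes the gradient of its convolution by at most $C\eta/h$. We compare $\Omega^{n_0}$ with $A$ for angular derivatives and with $B_R$ for the radial one. Where $|x|=R+O(h)$, the angular derivatives of $G_h*\chi^{n_0}$ are thus $O(\h)$, and the radial derivative is at most $-c/\h$. It follows that $\Omega^{n_0+1}=\{|x|<f(x/|x|)\}$ with $\|f-R\|_{C^1}\le Ch$. By Lemma \ref{refl}, all later iterates lie between $B_{R-Ch}$ and $B_{R+Ch}$. So does $\Omega(t)$ for $t\ge n_0h$.

\step{Step 3: Energies.}
With $\chi=\one_{\Omega(t)}$ and $\omega=\chi^h(t)-\chi$ we have
\[
E_h(\chi+\omega)-E_h(\chi)=h^{-1/2}\int\omega\,(1-2G_h*\chi-G_h*\omega)\,dx .
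\]
The function $\omega$ lives in a layer of width $Ch$, on which the bracket is $O(\h)$. So the difference is $O(h)$. Finally, the heat equation and the divergence theorem give
\[
\h\,E_h(\chi)=\int_0^h\int_{\Sigma_t}\int_{\Sigma_t}G_\eta(x-y)\,\nu(x)\cdot\nu(y)\,d\eta .
\]
In graph coordinates around $x$, the innermost integral is $(4\pi\eta)^{-1/2}(1+O(\eta))$. Therefore $E_h(\chi)=E(\chi)+O(h)$.
\end{proof}

\subsection{Consistency}
We will use twice the identity
\begin{equation}\label{N}
(\partial_t-\Delta)\,\Phi\Big(\frac\psi{\sqrt t}\Big)=\frac1{\sqrt t}\,\Phi'\Big(\frac\psi{\sqrt t}\Big)\Big[\partial_t\psi-\Delta\psi+\frac\psi{2t}\big(|\nabla\psi|^2-1\big)\Big].
\end{equation}

\begin{lem}[Expansion]\label{exp}
Let $A$ be bounded and let $r=r_A$ be smooth on the tube $\{|r|\le\delta\}$. There are smooth functions $\psi_0=r,\psi_1,\psi_2,\dots$ on the tube, with $\psi_1=-H$ on $\partial A$, such that for every $N$ the function $\Psi_A:=\sum_{j\le N}h^j\psi_j$ satisfies
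\[
|G_h*\one_A-\Phi(\Psi_A/\h)|\le Ch^N\quad\text{on the tube.}
\]
The constant depends only on $d$, $N$, $\delta$ and bounds for finitely many derivatives of $r$.
\end{lem}
\begin{proof}
Insert $\psi=\sum_{j\le N}t^j\psi_j$ into the bracket in \eqref{N}. The coefficient of $t^{j-1}$ is $j\psi_j+r\nabla r\cdot\nabla\psi_j-F_j$. Here $F_1=\Delta r$, and $F_j$ is a polynomial in $\psi_0,\dots,\psi_{j-1}$ and their derivatives. The coefficient vanishes if, in normal coordinates $(y,r)$,
\begin{equation}\label{psi}
\psi_j(y,r)=\int_0^1\vartheta^{j-1}F_j(y,\vartheta r)\,d\vartheta .
\end{equation}
Then $\Phi(\psi/\sqrt t)$ solves the heat equation up to $O(t^{N-1/2})$. Its difference with $G_t*\one_A$ is bounded, tends to zero in $L^2$ as $t\to0$, and is $O(e^{-c/t})$ on $\{|r|=\delta\}$. The maximum principle gives the claim.
\end{proof}

Parametrize the solution in Theorem \ref{thm1} by $X(\cdot,t)\colon\Sigma_0\to\Sigma_t$ with $\partial_tX=V\nu$. Fix $k\ge3$ and take $N=k+2$.

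\begin{lem}[Approximate solution]\label{approx}
There are smooth functions $w_j(y,t)$ and $\Lambda_j(t)$, $1\le j\le k$, with $w_j(\cdot,0)=0$ and the following properties. They grow at most polynomially in $t$, and $w_1$ is bounded; the same holds for all derivatives. Let $A(t)$ be the set enclosed by $X_h:=X+\sum_jh^jw_j\nu$, and let $\bar s:=h(\Lambda+\sum_jh^j\Lambda_j)$. For small $h$ and at times up to $\min\{T,|\log h|^2\}$,
\begin{equation}\label{cons}
\big||A(t)|-|\Omega(0)|\big|\le h^k,\qquad|\Psi_{A(t)}+\bar s(t)|\le h^{k+1}\ \text{ on }\partial A(t+h).
\end{equation}
\end{lem}
\begin{proof}
\step{Step 1: The correctors.}
For a smoothly evolving embedding $Y$ put
\[
F[Y](y,t,\eta):=\frac1\eta\sum_{j\le N}\eta^j\psi_j(Y(y,t+\eta)),
\]
where the $\psi_j$ belong to the set enclosed by $Y(\cdot,t)$. This function is smooth up to $\eta=0$, where it equals $-V_Y-H_Y$. Its Taylor coefficients in $\eta$ are smooth functions of finitely many derivatives of $Y$ at $(y,t)$. The linearization of $V+H$ at $X$ in the direction $w\nu$ is $\partial_tw-\Delta w-|\II|^2w$, where $\Delta$ and $\II$ are the Laplacian and the second fundamental form of $\Sigma_t$.

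Expand $F[X_h](y,t,h)+\bar s(t)/h$ and $|A(t)|-|\Omega(0)|$ in powers of $h$. The constant terms vanish. The coefficients of $h^j$ vanish if
\begin{equation}\label{lin}
\partial_tw_j-\Delta w_j-|\II|^2w_j=\Lambda_j+g_j,\qquad\int_{\Sigma_t}w_j=v_j(t).
\end{equation}
Here $g_j$ is a polynomial in $w_1,\dots,w_{j-1}$ and their derivatives, whose coefficients are smooth functions of the derivatives of $X$. The function $v_j$ is the integral of such a polynomial in $w_1,\dots,w_{j-1}$ alone, without constant term. In particular $v_1=0$ and $v_j(0)=0$. Since $\frac d{dt}\int w=\int(\partial_tw+HVw)$, the constraint in \eqref{lin} is equivalent to
\begin{equation}\label{Lj}
|\Sigma_t|\,\Lambda_j=v_j'-\int_{\Sigma_t}\big(g_j+(|\II|^2+HV)w_j\big).
\end{equation}
So \eqref{lin} is a linear heat equation with a nonlocal term of order zero. It has a smooth solution with zero initial data.

\step{Step 2: Growth for $T=\infty$.}
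The embeddings $X(\cdot,t)$ converge exponentially in every $C^m$ to a parametrization of $\partial B_R$. After subtracting $v_j/|\Sigma_t|$ from $w_j$ and changing $g_j$ accordingly, we may assume $v_j=0$. Both $|\II|^2$ and the first positive eigenvalue of $-\Delta$ equal $(d-1)/R^2+O(e^{-\gamma t})$. Testing \eqref{lin} with $w_j$ therefore gives
\[
\tfrac d{dt}\|w_j\|_{L^2}\le Ce^{-\gamma t}\|w_j\|_{L^2}+\|g_j-\langle g_j\rangle\|_{L^2}.
\]
For a stationary sphere $g_1$ is constant by symmetry. Hence $g_1-\langle g_1\rangle$ decays exponentially, and $w_1$ is bounded in $L^2$. Parabolic regularity on unit time intervals, together with \eqref{Lj}, bounds all its derivatives. For $j\ge2$ the same argument gives polynomial growth by induction.

\step{Step 3: Conclusion.}
The remainders of the two expansions are at most $Ch^{k+1}$ times a power of $1+t$. This implies \eqref{cons}.
\end{proof}

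\subsection{Stability}
The shifts are unknown, but they move an inner and an outer comparison set by nearly the same amount. We therefore estimate the distance between two such sets.

\begin{prop}[Stability]\label{stab}
There is a constant $C_0$, independent of $k$, with the following property for $h\le h_0(k)$. If $nh\le\min\{T,|\log h|^2\}$ and $\eta_n:=h^ke^{C_0nh}\le h^2$, then
\[
\Omega^n\triangle A(nh)\subset\{|r_{A(nh)}|\le C_0\eta_n\},\qquad|s_n-\bar s((n-1)h)|\le C_0\eta_n .
\]
\end{prop}
\begin{proof}
Write $r_n=r_{A(nh)}$, $A_n^\alpha=\{r_n>-\alpha\}$ and $\bar s=\bar s(nh)$. For small $h$, any fixed number of derivatives of $X_h-X$ is as small as we wish. Hence the constants $C$ below are independent of $k$.

By \eqref{psi}, $|\Psi_{A^\alpha_n}-\Psi_{A_n^0}-\alpha|\le Ch|\alpha|$. The gradient of $\Psi_{A_n^0}-r_{n+1}$ is at most $Ch$. With \eqref{cons} we obtain, on a fixed tube,
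\[
|\Psi_{A_n^\alpha}+\bar s-r_{n+1}-\alpha|\le Ch(|r_{n+1}|+|\alpha|)+h^{k+1}.
\]
Outside the tube, the convolution is exponentially close to $0$ or $1$. Lemma \ref{exp} and \eqref{Phi} thus give, for $|\alpha|,|\mu|\le\h$,
\begin{equation}\label{onestep}
A_{n+1}^{\alpha+\mu-\zeta}\subset\Th_{\bar s+\mu}A_n^\alpha\subset A_{n+1}^{\alpha+\mu+\zeta},\qquad\zeta=Ch(|\alpha|+|\mu|)+3h^{k+1}.
\end{equation}
Suppose that $A_n^\alpha\subset\Omega^n\subset A_n^\beta$ with $e_n:=\beta-\alpha+h^k\le h^2$. Comparing volumes, we get $|\alpha|,|\beta|\le Ce_n$. By \eqref{onestep}, the volume of $\Th_{\bar s+\mu}\Omega^n$ is too large for $\mu=C'e_n$ and too small for $\mu=-C'e_n$, if $C'$ is large. Hence $|s_{n+1}-\bar s|\le C'e_n$. Now apply \eqref{onestep} to $\alpha$ and to $\beta$ with $\mu=s_{n+1}-\bar s$. This encloses $\Omega^{n+1}$ with $e_{n+1}\le(1+Ch)e_n$. Since $e_0=h^k$, the claim follows.
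\end{proof}

\begin{rem}\label{sharp}
For $T<\infty$, Proposition \ref{stab} gives an expansion of the error to every order, with leading term $hw_1$. For a ball of radius $a$, formula \eqref{psi} yields $\psi_2=-(d-1)/(3a^3)$ on the boundary, and $g_1=-\Lambda'/2-(d-1)/(3a^3)$. For two separated balls of different radii we get $\partial_tw_1(\cdot,0)=g_1-\langle g_1\rangle\ne0$. Thus the order of the inclusion in \eqref{rate} cannot be improved.
\end{rem}

\subsection{Reflection}
Let $\Pi$ be an open half space and $x^*$ the reflection of $x$ in $\partial\Pi$. A set $A$ is \emph{polarized} with respect to $\Pi$ if $\one_A(x)\ge\one_A(x^*)$ for almost every $x\in\Pi$. The geometric part of the next lemma also appears in \cite[Section 3]{KL}.

\begin{lem}\label{refl}
Let $|B_R|=|\Omega^0|$. If $\Omega^{m}$ is polarized with respect to all half spaces containing $B_\rho$, then $B_{R-2\rho}\subset\Omega^n\subset\overline B_{R+2\rho}$ for all $n>m$. The hypothesis holds if $\Omega^m\subset B_\rho$. It also holds if $\Omega^m=\{|x|<f(x/|x|)\}$ with $\|f-R\|_{C^1}\le c\min\{\rho,R\}$, for a small absolute constant $c$.
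\end{lem}
\begin{proof}
For $\phi=G_h*\one_A$ we have
\begin{equation}\label{pol}
\phi(x)-\phi(x^*)=\int_\Pi\big(G_h(x-y)-G_h(x^*-y)\big)\big(\one_A(y)-\one_A(y^*)\big)dy .
\end{equation}
The first factor is positive for $x\in\Pi$, so the scheme preserves polarization. If $|y|\ge|x|+2\rho$, the points closer to $x$ than to $y$ form a half space containing $B_\rho$. Thus $y\in\Omega^n$ implies $x\in\Omega^n$, and the volume constraint gives both inclusions.

The first sufficient condition is obvious. For the second, let $\Pi\supset B_\rho$ and $y\in\Omega^m\setminus\overline\Pi$. Then $|y|^2-|y^*|^2\ge2\rho|y-y^*|$, so that $|y|-|y^*|\ge\rho|y-y^*|/(2R)$. If $|y^*|\ge R/2$, this dominates the difference of the values of $f$ in the directions of $y$ and $y^*$, and hence $y^*\in\Omega^m$. If $|y^*|<R/2$, the same conclusion is trivial.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ball}]
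By Lemma \ref{refl} the orbit stays in a fixed ball. Along a subsequence, $\chi^{n-1}\rightharpoonup u$ in $L^2$ and $\lambda_n\to\lambda$. Then $G_h*\chi^{n-1}\to\phi:=G_h*u$ in $C^1$, and by analyticity $\chi^n\to\one_A$ in $L^1$ with $A=\{\phi>\lambda\}$. By \eqref{ED}, $G_{h/2}*(\one_A-u)=0$, so $u=\one_A$.

We apply Alexandrov's method of moving planes. Fix a direction $e$. Let $\tau_0$ be minimal such that $A$ is polarized with respect to $\{x\cdot e<\tau\}$ for all $\tau\ge\tau_0$. The quotient $(\phi(x)-\phi(x^*))/(\tau-x\cdot e)$ extends continuously to all $(x,\tau)$. If $A$ is not symmetric about $\{x\cdot e=\tau_0\}$, then \eqref{pol} shows that it is positive at $\tau=\tau_0$. It remains positive on $\overline A$ for $\tau$ near $\tau_0$, which contradicts minimality.

So this plane is a plane of symmetry and contains the barycenter of $A$, which we take as the origin. Lemma \ref{refl}, applied to the fixed point $A$ with $\rho\to0$, gives $A=B_R$. The radial derivative of $\phi$ is negative on $\partial B_R$. Hence the sets $\Omega^n$ of the subsequence are radial graphs with $f\to R$ in $C^1$. By Lemma \ref{refl} the whole sequence converges.
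\end{proof}

\section{Loss of energy in the plane}\label{sec2}
We now show that \eqref{conv} can fail after topological changes.

\subsection{Main result}
\begin{thm}\label{thm2}
There are a bounded open set $\Omega^0\subset\R^2$, whose boundary consists of finitely many disjoint circles, and times $0<t_1<t_2<T$ with the following properties. As $h\to0$, the functions $\chi^h(t)$ converge in $L^1$ to a limit $\chi(t)$ for every $t\in[0,T]$, and:
\begin{enumerate}
\item[(i)] $\liminf_{h\to0}E_h(\chi^h(t))>E(\chi(t))$ for $t\in(t_1,t_2)$. In particular, \eqref{conv} fails along every sequence $h\to0$.
\item[(ii)] The function $t\mapsto E(\chi(t))$ has an upward jump at $t_2$.
\item[(iii)] $\|\chi^h(t)-\chi(t)\|_{L^1}\ge c\sqrt{h|\log h|}$ for small $h$, for all $t$ in an open interval which begins at the first singular time.
\end{enumerate}
\end{thm}
In the plane, $\Lambda$ is $2\pi$ times the Euler characteristic divided by the perimeter. We arrange that a concentric annular crack closes exactly when $\Lambda$ drops to zero. Before that, two other circles collide. The scheme performs this collision too early, by a time of order $\e$, and so loses some forcing. The effect on the crack is amplified as the crack shrinks, and it keeps the discrete crack open.

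\subsection{Barriers}
In this subsection $d\ge2$ is arbitrary, $h$ is small, and the shifts under consideration satisfy $|s_n|\le\e$. Inclusions hold up to null sets. We call $\Omega^n$ the \emph{solid}, or the phase $\sigma=+1$, and its complement the \emph{vapor}, or the phase $\sigma=-1$.

A sequence of sets $Z^n$ is a \emph{barrier} for the phase $\sigma$ if
\[
G_h*\one_{Z^n}\ge\Phi(-\sigma s_{n+1}/\h)+h^5\quad\text{on }Z^{n+1}.
\]
The constant sequences $\emptyset$ and $\R^d$ are barriers. The mass of $G_h$ outside $B_{19\e}$ is less than $h^{10}$. Hence, if the phase contains $Z^n\cap B_{20\e}(x)$ at step $n$ and $x\in Z^{n+1}$, then it contains $x$ at step $n+1$. In particular:
\begin{itemize}
\item[(P)] If at step $n$ a phase contains an intersection of barriers whose complements are at mutual distance at least $40\e$, then it contains their intersection at step $n+1$.
\end{itemize}
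A sphere has sign $\sigma$ if the phase $\sigma$ lies on its inner side. Given a bounded function $\Lambda(t)$, we write
\[
m_n:=\sum_{j\le n}s_j-\int_0^{nh}\Lambda\,dt,\qquad m(t):=m_{\lfloor t/h\rfloor}.
\]

\begin{lem}[Spheres]\label{sph}
Let $r^{n+1}=r^n+\sigma s_{n+1}-(d-1)h/r^n$, and suppose that all radii stay in a fixed compact subset of $(0,\infty)$ up to time $T$.
\begin{enumerate}
\item[(a)] There are radii $r^n_\pm$ with $r^0_\pm=r^0$ and $|r_\pm^n-r^n|\le Ch(1+\sum_{j\le n}|s_j|)$ such that the balls $B_{r^n_-}$ are a barrier for the phase $\sigma$, and the exteriors of $B_{r^n_+}$ are a barrier for the phase $-\sigma$.
\item[(b)] Let $\dot r=\sigma\Lambda-(d-1)/r$, $r(0)=r^0$, and $|m_j|\le\e$ for $j\le n$. Then
\[
r^n=r(nh)+\sigma z(nh)+O(\e^2),\quad\text{where}\quad z(t)=m(t)+(d-1)\int_0^t\frac z{r^2}.
\]
\item[(c)] Let $E(\chi^0)<\infty$. Suppose that up to step $n$ the two barriers in (a) lie in their phases within distance $\frac12$ of the sphere. Then $|s_j|\le C\h$ for $j\le n+1$; no bound on $s_{n+1}$ has to be assumed. In particular, the errors in (a) are $O(\h)$.
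\end{enumerate}
\end{lem}
\begin{proof}
For the ball $B_r$, Lemma \ref{exp} holds with
\[
\Psi=r-|x|-(d-1)h/r+O\big(h^2+h\,|r-|x||\big).
\]
By \eqref{Phi} we may define $r_\pm^n$ by the recursion for $r^n$ with the additional term $\pm Ch(h+|s_{n+1}|)$. Gronwall's lemma gives (a). It also gives (b), since $r(nh)+\sigma z(nh)$ satisfies the recursion up to $O(h\e^2)$.

For (c), the sets $\Omega^n\setminus\Omega^{n+1}$ and $\Omega^{n+1}\setminus\Omega^n$ have the same volume. If $s_{n+1}\ge0$, then $G_h*\chi^n\le\frac12$ on the first. Otherwise $G_h*\chi^n\ge\frac12$ on the second. Either way, \eqref{ED} gives $|\Omega^n\triangle\Omega^{n+1}|\le4\h E(\chi^0)$. On the other hand, we may advance the barrier of the favored phase using the shift $\min\{|s_{n+1}|,\e\}$. The shell in which it then overlaps the previous barrier of the other phase lies in $\Omega^n\triangle\Omega^{n+1}$. Therefore
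\[
\min\{|s_{n+1}|,\e\}\le C\h+Ch\sum_{j\le n}|s_j|.
\]
The same holds at the earlier steps, and Gronwall's lemma concludes.
\end{proof}

The next barrier requires no curvature bound. It rests on the idea of Evans, Soner and Souganidis \cite{ESS} of composing a one-dimensional profile with the distance to a mean-curvature flow.

\begin{lem}[Parallel sets]\label{par}
Let $K_t$, $t\ge n_0h$, be closed sets with smooth compact boundaries moving by $V=-H+f(t)$, where $f$ is piecewise continuous and $|f|\le1$. Put
\[
\rho_n:=\rho+\sigma\sum_{n_0<j\le n}s_j-\int_{n_0h}^{nh}f\,dt-(n-n_0)h^2 .
\]
As long as $\rho_n\ge20\e$, the sets $Z^n=\{\dist(\cdot,K_{nh})<\rho_n\}$ are a barrier for the phase $\sigma$. The required smallness of $h$ depends only on $d$.
\end{lem}
\begin{proof}
Consider one step and move it to $[0,h]$. Let $u=G_t*\one_{Z^n}$, $D=\dist(\cdot,K_t)$ and $F(t)=\int_0^tf$. For $\rho'<\rho_n$ put $v=\Phi((\rho'-F-D)/\sqrt t)$. By \eqref{Phi} it suffices to prove $v\le u+h^{10}$.

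The upper limit of $v-u$ is nonpositive as $t\to0$, uniformly in $x$, and as $|x|\to\infty$. If the claim is false, then for a small $\eta>0$ the function $v-u-h^{10}-\eta t$ has a positive maximum at some $(x_0,t_0)$. Comparison with shrinking spheres shows that $K_t$ stays within distance $\e$ of $K_0$. So $u\ge1-h^{10}$ on $K_t$, and $D_0:=D(x_0,t_0)>0$.

Write $x_0=y_0+D_0\nu$ with $y_0\in\partial K_{t_0}$. Near $(x_0,t_0)$ we have $D(x,t)\le D_0-r_{K_t}(x-D_0\nu)$, with equality at that point. Thus we still have a local maximum after replacing $v$ by $\Phi(\psi/\sqrt t)$, where $\psi=\rho'-F-D_0+r_{K_t}(x-D_0\nu)$. At $(x_0,t_0)$ the bracket in \eqref{N}, with the time derivative taken from the left, equals $-f+V+H=0$. So $\partial_t-\Delta$ gives the value $-\eta<0$ at a maximum, which is impossible.
\end{proof}
If $K_t$ shrinks to a point, we continue the barrier by $\emptyset$. If its complement does, then $Z^n=\R^d$ at the last step before extinction, since a ball of radius $20\e$ survives longer than $h$. We then continue by $\R^d$.

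\begin{lem}[Collapse]\label{col}
Let $\ell=h^{1/3}$ and $k_h=\lceil h^{-1/8}\rceil$. Suppose that at step $n$ the vapor in $B_{2\ell}(x_0)$ lies in a slab of thickness $\e/3$, and that $s_{n+1}+\dots+s_{n+j}\ge-\e/30$ for $j\le k_h$. Then $B_\ell(x_0)\subset\Omega^{n+k_h}$.
\end{lem}
\begin{proof}
Let the slab be $\{|x_d|\le y_0\}$ with $y_0=\e/6$, and put $y_{j+1}=y_j-s_{n+j+1}-h^{3/5}$. Then $y_j\le\e/5$, and $y_{k_h}<0$. Let $Z^{n+j}=\{|x_d|>y_j\}$ until $y_j$ becomes negative, and $Z^{n+j}=\R^d$ from then on. For $y_j\ge0$,
\[
G_h*\one_{Z^{n+j}}=\Phi\Big(\frac{|x_d|-y_j}\h\Big)+\Phi\Big(-\frac{|x_d|+y_j}\h\Big)
\]
is nondecreasing in $|x_d|$. At $|x_d|=\max\{y_{j+1},0\}$, the first term is at least $\Phi(-s_{n+j+1}/\h)-h^{1/10}$. The second is at least $\Phi(-\frac25\e/\h)\ge h^{1/20}$. So we have a barrier for the solid. The ball in which it lies in the solid loses $20\e$ of its radius per step, and $20\e k_h<\ell$.
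\end{proof}

\begin{lem}[Energy of a crack]\label{crack}
Let characteristic functions $\chi_h$ converge to $\chi$ in $L^1$, with $E(\chi)<\infty$. Let $W_h$ be a part of $\{\chi_h=0\}$ at distance at least $\frac12$ from the rest. Suppose that, up to layers of width $O(\h)$, $W_h$ is a spherical shell with radii in a compact subset of $(0,\infty)$, whose width is at least $\e/5$ and tends to zero. Then $\liminf E_h(\chi_h)>E(\chi)$.
\end{lem}
\begin{proof}
We have $E_h(\chi_h)=E_h(\chi_h+\one_{W_h})+E_h(\one_{W_h})+o(1)$. The lower limit of the first term is at least $E(\chi)$. Both $W_h$ and its complement contain concentric shells of width $\h$, at distance $O(\h)$ from each other. Hence the second term is bounded away from zero.
\end{proof}

\subsection{The limit flow}
Let $d=2$, $\kappa_0=10^4$ and $\theta=10^{-16}$. Put $t_1=2+\theta$, $t_2=2+2\theta$ and $T=2+3\theta$. We choose $R$ large, and then $h$ small. For the rest of this section, $C$ and $O(\cdot)$ are independent of $R$ and $h$, while $o(\cdot)$ refers to $h\to0$ at fixed $R$. We use the following circles, denoted by their radii:
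\begin{itemize}
\item an outer circle $r_0$ of sign $+$, with $r_0(t_2)=R$;
\item two holes, of sign $-$, with radius $1$ at time $t_2$;
\item concentric circles $p,q$ of signs $+,-$, with $p(t_2)=q(t_2)=2\sqrt\theta$;
\item circles $a,b$ of signs $+,-$, present only for $t\le1$, with $a(1)=\sqrt R$ and $b(1)=\sqrt{R+2}$, whose centers $x_a,x_b$ are at distance $b(1)-a(1)$;
\item $\kappa_0+1$ small discs, of sign $+$, of which $\kappa_0-1$ vanish at time $1$, one at $t_1$ and one at $t_2$.
\end{itemize}
The radii solve
\begin{equation}\label{ode2}
\dot r=\sigma\Lambda-\frac1r,\qquad\Lambda=\frac{\kappa(t)}{\sum r}.
\end{equation}
The sum runs over the circles present. The function $\kappa$ takes the values $\kappa_0,0,1,0,-1$ on the five intervals into which $1,2,t_1,t_2$ divide $[0,T]$. In the variables $r^2$ the right-hand side is continuous on each interval. Peano's theorem, applied backwards and forwards from $t_2$, gives a solution. For large $R$ it satisfies
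\[
\Lambda=\frac\kappa R\big(1+O(R^{-1/2})\big),\qquad r_0=R+O(R^{-1}),\qquad a,b=\sqrt R+O(R^{-1/2}).
\]
Moreover, $p^2$ and $q^2$ converge uniformly to $2(2+4\theta-t)$ as $R\to\infty$. We place the small discs outside the outer circle, and the holes and the two pairs side by side inside it. We keep all these objects at mutual distance at least $1$ for all times.

The width $w=q-p$ of the crack solves $\dot w=-2\Lambda+w/(pq)$. So it vanishes on $[t_1,t_2]$ and is positive elsewhere. The smallest width $g=b-a-|x_a-x_b|$ of the eccentric annulus $U(t)$ between $a$ and $b$ satisfies
\begin{equation}\label{g}
g(1)=0,\qquad\dot g=-2\Lambda+\frac1a-\frac1b=-\frac{2\kappa_0}R\big(1+O(R^{-1/2})\big).
\end{equation}
Thus $U(1)$ is a simply connected crescent of area $2\pi$.

By Gage and Hamilton \cite{GH} and Grayson \cite{Gr}, a smooth Jordan domain evolves smoothly under $V=-H$ until it shrinks to a point. It loses area at the rate $2\pi$, and inclusions are preserved. For $t\ge1$ let $U(t)$ be the union of these flows, started at time $1$, over all smooth Jordan domains compactly contained in $U(1)$. Then $|U(t)|=2\pi(2-t)_+$.

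Let $\Omega(t)$ consist of the small discs and of the outer disc without the holes, the crack and $U(t)$. For $t\notin[1,2]$ the signs of the circles add up to $\kappa$. For $t\in(1,2)$ they add up to $1$, and $\Lambda=0$. In both cases \eqref{ode2} shows that $|\Omega(t)|$ is constant. We take $\Omega^0:=\Omega(0)$.

\subsection{Convergence}
\begin{prop}[Lag of the forcing]\label{lag}
For large $R$, small $h$ and $nh\le T$,
\begin{equation}\label{m}
-\frac\e{200}\le m_n\le\frac{C\e}{\sqrt R},\qquad\text{and}\qquad m_n\le-10^{-5}\e\quad\text{if }1\le nh\le\tfrac32 .
\end{equation}
\end{prop}
\begin{proof}
At time zero, each component of either phase is an intersection of barriers, one for each of its boundary circles. We use Lemma \ref{par} for the small discs and Lemma \ref{sph} for all other circles. The barriers for $a,b$ will be replaced in Step 3.

We prove \eqref{m} by induction, together with the inclusion of these intersections in their phases. Assume both for the steps before $n$. Lemma \ref{sph}(c) for the outer circle gives $s_n=o(\e)$. Hence $|m_j|\le\e/100$ for all $j\le n$, and the errors in Lemma \ref{sph}(a),(b) are $o(\e)$. The separation required in (P) has to be checked only for the vapor in the two annuli. Once this is done, the inclusions hold at step $n$.

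\step{Step 1: The crack.}
The function $z$ of a circle is
\[
z(t)=m(t)+\int_0^t\frac{m(\zeta)}{r(\zeta)^2}\exp\Big(\int_\zeta^tr^{-2}\Big)d\zeta .
\]
For $r=p,q$ we have, as $R\to\infty$,
\[
\int_1^{3/2}\frac1{r(\zeta)^2}\exp\Big(\int_\zeta^2r^{-2}\Big)d\zeta\to\int_1^{3/2}\frac{d\zeta}{\sqrt{2(2+4\theta-\zeta)}\sqrt{8\theta}}>8\cdot10^6 .
\]
By \eqref{m}, therefore, $z_p(jh),z_q(jh)\le-50\e$ for $j<n$ with $jh\ge2$. On $[0,2]$, the width $w$ has a positive minimum. Consequently
\begin{equation}\label{open}
q^j-p^j=(w-z_p-z_q)(jh)+o(\e)\ge99\e\qquad\text{for all }j<n,
\end{equation}
and (P) applies to the crack.

\step{Step 2: The small discs.}
For a disc $r$, let $\tilde r$ solve $\dot{\tilde r}=\Lambda-1/\tilde r$ with $\tilde r(0)=r(0)\pm30\e$. Apply Lemma \ref{par}, with $\rho=30\e$ and $f=\sigma\Lambda$, to the smaller disc for the solid and to the exterior of the larger disc for the vapor. Then $\rho_j\ge29\e$. We have
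\[
\frac d{dt}(\tilde r^2-r^2)=2\Lambda\,\frac{\tilde r^2-r^2}{\tilde r+r},\qquad\int\frac{dt}r\le C.
\]
Thus $|\tilde r^2-r^2|\le Cr(0)\e$, where radii are set to zero after extinction. The area of the solid at this site is $\pi r^2+O(\e)$.

\step{Step 3: The collision.}
Up to time $1$, the barriers for $a,b$ lie within $\e/50$ of the exact circles. Let $n'$ and $n''$ be the last steps with $g\ge50\e$ and $g\ge\e/4$, respectively. By \eqref{g}, up to factors $1+O(R^{-1/2})$,
\[
\tau':=1-n'h=\frac{25R\e}{\kappa_0},\qquad\tau'':=1-n''h=\frac{R\e}{8\kappa_0}.
\]
On $[n'h,1]$ we have $|U(t)|=2\pi+O(\sqrt R\,\e)$. Any sum of consecutive shifts $s_j$ with $n'<j\le\min\{n,2/h\}$ is at most $26\e$ in modulus. So Lemma \ref{par} is available in this range with $f=0$ and $\rho=50\e$. Let $U^j$ be the vapor at this site.

We first bound $|U^n|$ from below. Up to step $n'$, (P) applies, and $|U^n|=|U(nh)|+O(\sqrt R\,\e)$. At time $n'h$, the set
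\[
\{|x-x_a|>a+51\e,\ |x-x_b|<b-51\e\}
\]
is a simply connected crescent. Choose a smooth closed Jordan domain $K$ in it which exhausts its area up to $\e$. The $50\e$-neighborhood of $K$ lies in the vapor. Lemma \ref{par} gives
\begin{equation}\label{low}
|U^n|\ge2\pi(2-\tau'-nh)-C\sqrt R\,\e\qquad(n\ge n').
\end{equation}

For the upper bound, note that the solid barriers for $a,b$ belong to different intersections. They need no separation and remain valid up to time $1$. At step $n''$ their distance is at most $0.3\e$. Since $\ell^2=o(\e)$, $\Lambda\ge0$ and $|m_j|\le\e/100$, Lemma \ref{col} applies at the narrowest point. At step $\hat n=n''+k_h$, a ball of radius $\ell\gg\e$ around this point is solid. The elapsed time $k_hh$ is $o(\e)$.

At time $\hat nh$, cut the annulus $\{|x-x_a|>a-52\e,\ |x-x_b|<b+52\e\}$ along its narrowest cross-section. The result is simply connected and contains the closed $50\e$-neighborhood of $U^{\hat n}$. Choose a smooth Jordan domain between these two sets. Its area is at most $2\pi+C\sqrt R\,\e$. We replace the solid barriers for $a,b$ by the barrier which Lemma \ref{par} provides for its complement, and obtain
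\begin{equation}\label{up}
|U^n|\le\big(2\pi(2-\tau''-nh)+C\sqrt R\,\e\big)_+\qquad(n\ge\hat n).
\end{equation}
For large $R$ this barrier becomes $\R^2$ before time $2$, so \eqref{up} persists afterwards.

Put $\beta_n:=|U(nh)|-|U^n|$. Up to errors $O(\sqrt R\,\e)$, we have shown that $0\le\beta_n\le2\pi\tau'$, and that $\beta_n\ge2\pi\tau''$ if $1\le nh\le\frac32$.

\step{Step 4: The volume constraint.}
For the outer circle, $z=m+O(\e/R^2)$. The holes, the crack and the small discs contribute $O(\e)$ to the difference of the areas. Hence
\[
0=|\Omega^n|-|\Omega(nh)|=2\pi Rm_n+\beta_n+O(\e).
\]
To leading order, $\tau'/R=\e/400$ and $\tau''/R=1.25\cdot10^{-5}\e$. This gives \eqref{m} at step $n$. The constants in the area estimates use only $|m_j|\le\e/100$, so the induction closes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\chi(t)=\one_{\Omega(t)}$. The barriers give $\chi^h(t)\to\chi(t)$, except possibly at the crescent for $1\le t<2$. There, for small $h$, the domain $K$ can be chosen to contain any given compact subset of $U(1)$. So the vapor covers $U(t)$ up to a set whose area tends to zero. Together with \eqref{up} this proves convergence.

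For $t\in(t_1,t_2)$ the discrete crack has width $O(\e)$, and at least $99\e$ by \eqref{open}. Lemma \ref{crack} gives the inequality in (i). Lower semicontinuity at all other times and Fatou's lemma show that \eqref{conv} fails. The crack is absent from $\chi(t)$ just before $t_2$ and present just after. Thus the perimeter jumps by $4\pi p(t_2)$, which is (ii). The first singular time is $1$. By \eqref{m}, the outer circle is displaced by at least $c\e$ for $1<t<\frac32$, which is (iii).
\end{proof}

\section{Higher dimensions}\label{sec3}
For $d\ge3$ the multiplier is no longer determined by the topology, and we use a different mechanism. A forcing which tends to open a crack can be balanced by the attraction between its two sides. We reach this unstable state by the choice of $h$.

\subsection{Main result}
\begin{thm}\label{thm3}
Let $d\ge3$. There are $T>0$ and a bounded open set $\Omega^0\subset\R^d$ of finite perimeter, bounded by countably many disjoint spheres and one point, such that:
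\begin{enumerate}
\item[(i)] the functions $\chi^h$ have uncountably many limit points in $L^1((0,T)\times\R^d)$ as $h\to0$;
\item[(ii)] there is a sequence $h\to0$ along which $\chi^h$ converges and \eqref{conv} fails.
\end{enumerate}
\end{thm}

\subsection{Systems of spheres}
Let $R$ be a large even integer. Take a ball of radius $R$ with $2(R/2)^{d-2}$ holes of radius $2$, and $R^{d-2}$ unit balls outside it. We call their boundaries the \emph{ordinary} spheres, with radii $\bar r_i$ and signs $\sigma_i$. Let $S$ bound a ball of radius $\bar r=R^{3/4}$ in the solid, and let $x_*$ be a point outside all the balls. We keep the spheres and $x_*$ at mutual distance at least $4$, and fix $R$ so large that
\begin{equation}\label{G}
\begin{gathered}
\sum\sigma_i\bar r_i^{\,d-2}=0,\qquad\sum\sigma_i\bar r_i^{\,d-4}>0,\\
\bar r^{\,d-1}\le10^{-4}\sum\bar r_i^{\,d-1},\qquad\bar r^{\,-2}\sum\bar r_i^{\,d-1}<\sum\bar r_i^{\,d-3}.
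\end{gathered}
\end{equation}
Let $\tau$ be small, $T=4\tau$ and $t_0=10\tau^2$. Constants may now depend on $R$, but not on $\tau$ or $h$. For finitely many spheres, \eqref{flow} reads
\begin{equation}\label{ode3}
\dot r=\sigma\Lambda-\frac{d-1}r,\qquad\Lambda=(d-1)\frac{\sum\sigma r^{d-2}}{\sum r^{d-1}}.
\end{equation}
We delete spheres of radius zero and ignore collisions. Solutions exist by Peano's theorem in the variables $r^2$.

Add to the ordinary spheres two spheres $p,q$ of signs $+,-$, concentric with $S$. Solve \eqref{ode3} with $r_i(\tau)=\bar r_i$ and $p(\tau)=q(\tau)=\bar r$. By \eqref{G}, $\Lambda(\tau)=0$ and $\dot\Lambda(\tau)=-c_1<0$. The width $w=q-p$ is therefore $c_1(t-\tau)^2+O(|t-\tau|^3)$.

An \emph{admissible datum} is obtained from this configuration at $t=0$ by increasing $q(0)$ by some $\xi\in[0,\tau^2]$, and by adding finitely or infinitely many solid shells
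\[
\{\varrho_j<|x-x_*-2^{3-j}\tau e_1|<\varrho_j+\delta_j\},\qquad0\le\delta_j\le\varrho_j\le2^{-j}\tau,\quad j\ge1.
\]
They are disjoint, lie in $B_{5\tau}(x_*)$ and have finite total perimeter. A shell with $\delta_j=0$ is invisible to the scheme, but its two spheres count in \eqref{ode3}.

For finitely many shells, a continuity argument in \eqref{ode3} gives the following. We have $|\Lambda|\le C\tau$. The shells vanish before $t_0$, and until then they contribute between $0$ and $C\tau$ to $\Lambda$. Thus $\Lambda>0$ on $[0,t_0]$, and the shells thicken. On $[t_0,T]$,
\begin{equation}\label{w}
\Lambda=-c_1(t-\tau)+O(\tau^2),\qquad w=\xi+c_1(t-\tau)^2+O(\tau^3),\qquad\ddot w>0 .
\end{equation}
We put $\Gamma:=\min_{[0,T]}w$. The minimum is attained after $t_0$.

\begin{lem}\label{resp}
For finitely many shells, the solution of \eqref{ode3} is unique. The number $\Gamma$ is continuous in $\xi$ and the $\delta_j$, and strictly increasing in $\xi$. Adding a shell of width zero strictly decreases $\Gamma$, by an amount which tends to zero with its radius.
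\end{lem}
\begin{proof}
We compare two solutions. The primed one has a parameter $\xi'\ge\xi$ and possibly one additional shell of initial width zero, with volume $J(t)\ge0$. Put $m=\int_0^t(\Lambda'-\Lambda)$. Norms are taken over $[0,T]$.

\step{Step 1: The common shells.}
Let $\tilde J$ be the difference of their volumes. We claim that $\|\tilde J\|_1\le C\tau\|m\|_1$. For one of their spheres, $D=r'^2-r^2$ solves
\[
\dot D=2\sigma\Lambda'\frac D{r+r'}+2\sigma r\dot m .
\]
By symmetry assume that $r$ vanishes first, at time $t_e$. Then $r$ is comparable to $\sqrt{t_e-t}$. An integration by parts and Gronwall's lemma give $|D|\le2r|m|+C\int_0^t|m|/r$ on $[0,t_e]$. Hence $\int_0^{t_e}|D|\le C\tau\|m\|_1$, and
\[
\int_{t_e}^T|D|\le D(t_e)^2\le C\|m\|_\infty\|m\|_1 .
\]
Multiplying by $C\varrho_j^{d-2}$ and summing gives the claim.

\step{Step 2: The other spheres.}
For the ordinary spheres and for $p,q$, write $\sigma_i(r_i'-r_i)=m+y_i$. Then $y_q(0)=\xi-\xi'$, and the other $y_i(0)$ vanish. The equations and the conservation of volume give
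\[
\dot y_i=\kappa_i(m+y_i),\qquad\sum\omega_i(m+y_i)+J+\tilde J=\omega_q(0)y_q(0).
\]
Here $\kappa_i=(d-1)/(r_ir_i')$, and $\omega_i$ is the mean area of the spheres with radii between $r_i$ and $r_i'$. These coefficients are within $O(\tau)$ of their values $\bar\kappa_i,\bar\omega_i$ at the reference radii. With Step 1 we get
\[
\|y-y(0)\|_\infty+\|m\|_1\le C(\tau|y(0)|+\|J\|_1).
\]
This proves uniqueness, and continuity follows by compactness.

Let $t\ge t_0$, so that $J=\tilde J=0$. Without an additional shell we obtain $w'-w=(\xi'-\xi)(1+O(\tau))$. If instead $\xi'=\xi$, then $y_i=-(\bar\kappa_i+O(\tau))\|J\|_1/\sum\bar\omega_l$, and
\[
w'-w=-2m-y_p-y_q=-2\Big(\frac{\sum\bar\omega_i\bar\kappa_i}{\sum\bar\omega_i}-\bar\kappa_p+O(\tau)\Big)\frac{\|J\|_1}{\sum\bar\omega_i}.
\]
The bracket is positive by the last condition in \eqref{G}. Moreover, $\|J\|_1>0$ because the new shell thickens, and $\|J\|_1$ tends to zero with its radius.
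\end{proof}

\subsection{The discrete crack}
Let $W^n$ be the vapor within distance $1$ of $S$, and put
\[
f_h:=\int_{3\tau}^{4\tau}|W^{\lfloor t/h\rfloor}|\,dt .
\]
This number depends continuously on $h$ and on the datum in $L^1$.

\begin{lem}\label{alt}
There is $f_*>0$ such that the following holds for every admissible datum.
\begin{enumerate}
\item[(a)] Suppose that there are finitely many shells, all of positive width, and that $h$ is small. If $\Gamma>0$, then $f_h>f_*$. If $\Gamma=0$, then $f_h=0$.
\item[(b)] If $0<f_h\to0$ along a sequence $h\to0$ for which $\chi^h$ converges, then \eqref{conv} fails along this sequence.
\end{enumerate}
\end{lem}
\begin{proof}
Let $M_n=\sum_{j\le n}s_j$, and let $\omega$ be the total area of the ordinary reference spheres.

\step{Step 1: A priori bounds.}
Assume inductively that $|M_j|\le\tau/2$. We use both barriers of Lemma \ref{sph} for the ordinary spheres, and the solid barriers for $p,q$. Near $x_*$ we apply Lemma \ref{par}, with $f=0$ and $\rho=\tau$, to the exterior of $B_{6\tau}(x_*)$. The solid there has volume $O(\tau^3)$ and disappears before $t_0$. By Lemma \ref{sph}(c), $|s_n|\le C\h$. The recursion gives
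\[
r_i^n=r_i(0)+\sigma_iM_n-(d-1)nh/\bar r_i+O(\tau nh),
\]
and likewise for $p,q$. By the first condition in \eqref{G}, the volume constraint becomes
\[
\omega M_n=|W^n|-|W^0|+O(\tau|M_n|+\tau nh+\tau^3).
\]
If $M_n\ge0$, the solid barriers for $p,q$ give $|W^n|\le|W^0|$ up to the same error. Also $|W^0|\le C\tau^2$. Hence
\[
-C\tau^2\le M_n\le C(\tau nh+\tau^3),
\]
which closes the induction. In particular $q^n-p^n\ge c\tau^2$ up to time $t_0$. By (P), the crack is open with this width until then.

\step{Step 2: Thin cracks close.}
Suppose that $nh\le3\tau$ and that $W^n$ lies in a shell of width $0.3\e$ concentric with $S$. Then $nh>t_0$. For $j\le k_h$, the volume constraint gives
\[
\omega(1+O(\tau))(M_{n+j}-M_n)\ge-|W^n|-o(\e).
\]
By the third condition in \eqref{G}, $M_{n+j}-M_n\ge-\e/30$. Lemma \ref{col} applies at every point near $S$, so $W^{n+k_h}$ is empty. The barriers of the ordinary spheres keep it empty, and $f_h=0$ provided $(n+k_h)h\le3\tau$.

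\step{Step 3: Argument for (a).}
Define $m_n$ with the multiplier of \eqref{ode3}. We show by induction that $|m_n|\le\e/150$, up to time $T$ if $\Gamma>0$, and up to the zero of $w$ if $\Gamma=0$. By Step 1 we may assume $|m_j|\le\e/100$ for $j\le n$. Then $z=m+O(\tau\e)$ in Lemma \ref{sph}(b).

We treat both spheres of each small shell as in Step 2 of the proof of Proposition \ref{lag}. Since $\Lambda>0$ while the shells exist, their comparison spheres move apart, so that (P) applies. The resulting error in the volume is at most $C\e\sum\varrho_j^{d-1}\le C\tau\e$.

As long as $w\ge50\e$, (P) applies to the crack as well. Afterwards $0\le w\le50\e$ by convexity, so $|W^n|$ differs from the signed volume between $p^n$ and $q^n$ by at most $51\e|S|$. The volume constraint gives
\[
(\omega+2|S|)\,|m_n|\le51\e|S|+C\tau\e .
\]
Since $|S|\le10^{-4}\omega$, the induction closes. If $\Gamma>0$, the discrete crack converges to the exact one, and \eqref{w} gives $f_h>f_*:=c\tau^3$. If $\Gamma=0$, Step 2 applies at the last step before the zero of $w$.

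\step{Step 4: An open crack stays round.}
Center the coordinates at $S$. Define the isolated crack by $\hat W^0=W^0$ and $\hat W^{n+1}=\Th_{-s_{n+1}}\hat W^n$. Suppose that $\hat W^n$ is a shell of width at least $\e/4$. For $|\eta|\le h$, let $u_\eta$ be the convolution of $G_h$ with this shell widened by $\eta$ on both sides.

Since $|s_{n+1}|\le C\h$, the threshold is attained only within $O(\h)$ of a boundary sphere, say of radius $\hat r$. There, both $|\nabla u_\eta|$ and $\partial_\eta u_\eta$ equal
\[
(1+o(1))\,h^{-1/2}\,\Phi'\big((|x|-\hat r)/\h\big),
\]
uniformly in $n$. Indeed, $\nabla u_\eta$ and $\partial_\eta u_\eta$ are the integrals of $-G_h\nu$ and $G_h$ over the two spheres. At scale $\h$ the near sphere becomes flat and the other one recedes to infinity. Thus $\hat W^{n+1}$ is again a shell, and widening $\hat W^n$ by $\eta$ widens $\hat W^{n+1}$ by $(1+o(1))\eta$.

The remaining vapor changes the convolution near $S$ by at most $e^{-c/h}$. So $W^n$ and $\hat W^n$ agree up to layers of width $\eta_n$, where $\eta_0=0$ and $\eta_{n+1}\le(1+o(1))\eta_n+e^{-c/h}$. It follows that
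\[
\eta_n\le\frac Th(1+o(1))^{T/h}e^{-c/h}\le h ,
\]
up to and including the first step at which the width drops below $\e/4$.

\step{Step 5: Argument for (b).}
Fix $t\in(2\tau,3\tau)$ and let $n=\lfloor t/h\rfloor$. Since $f_h>0$, Steps 2 and 4 show that $W^n$ is, up to layers of width $h$, a shell of width at least $\e/4$.

Suppose that this width stays above some $w_0>0$ along a subsequence. Restart \eqref{ode3} at time $nh$ from the current radii. By Step 1 they are within $O(\tau^2)$ of those of the unperturbed solution. As in \eqref{w}, $\Lambda<0$ from then on, and the exact width increases. The argument of Step 3 applies, because initial errors $O(\h)$ remain $O(\h)$ in Lemma \ref{sph}. It yields $f_h\ge c\tau w_0$, a contradiction.

So the width tends to zero. Pass to a subsequence which converges for almost every time. Lemma \ref{crack} applies at almost every $t\in(2\tau,3\tau)$. Lower semicontinuity and Fatou's lemma show that \eqref{conv} fails.
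\end{proof}

\subsection{Construction of the datum}
\begin{proof}[Proof of Theorem \ref{thm3}]
We construct admissible data $A_j$ with parameters $\xi_j<\tau^2$, with $j-1$ shells of positive width, and with $\Gamma=0$. We start with $\xi_1=0$.

Given $A_j$, use Lemma \ref{alt}(a) to choose $h_j<1/j$ with $f_{h_j}(A_j)=0$. Take $\bar\xi>\xi_j$ close to $\xi_j$. Add a $j$-th shell of width $\delta$, and write $\Gamma(\xi,\delta)$ for the resulting minimal width. By Lemma \ref{resp}, if the radius of the shell is small, then
\[
\Gamma(\xi_j,0)<0<\Gamma(\bar\xi,0).
\]
For small $\delta\ge0$ there is therefore a unique zero $\xi(\delta)\in(\xi_j,\bar\xi)$ of $\Gamma(\cdot,\delta)$, and it is continuous in $\delta$.

Let $A^*$ be the datum with parameter $\xi(0)$ and without the new shell. It has $\Gamma>0$, because $\xi(0)>\xi_j$. Choose $h_j'<1/j$ with $f_{h_j'}(A^*)>f_*$. As $\delta\to0$, the data with parameters $(\xi(\delta),\delta)$ converge to $A^*$ in $L^1$. For a small $\delta>0$ we thus obtain a datum $A_{j+1}$ with $\Gamma=0$ and $f_{h_j'}(A_{j+1})>f_*$.

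The volume of $A_{j+1}\triangle A_j$ can be made as small as we wish at each stage. By continuity, we can therefore arrange that the $A_j$ converge to an admissible datum $\Omega^0$ with
\[
f_{h_j}(\Omega^0)\le1/j,\qquad f_{h_j'}(\Omega^0)\ge f_*\qquad\text{for all }j.
\]
As $h$ runs from $h_j$ to $h_j'$, the function $f_h(\Omega^0)$ takes every value in $[1/j,f_*]$. Every sequence $\chi^h$ with $h\to0$ has a subsequence converging in $L^1((0,T)\times\R^d)$, by \cite[Proposition 1.13]{LS}. Since $f_h$ is a fixed continuous functional of $\chi^h$, each value in $(0,f_*)$ yields a different limit point. This proves (i). For (ii), choose time steps with $f_h(\Omega^0)=1/j$, pass to a convergent subsequence, and apply Lemma \ref{alt}(b).
\end{proof}

\end{document}
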